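\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}{Problem}

\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\agaml}{\mathrm{A\Gamma L}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pgaml}{\mathrm{P\Gamma L}}
\newcommand{\psigl}{\mathrm{P\Sigma L}}
\newcommand{\pxl}{\mathrm{PXL}}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}

\title[Orbits of $3$-homogeneous groups]{Orbits of $3$-Homogeneous Groups and of their Normalizers on $(n-3)$-Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a $3$-homogeneous group of degree $n\ge6$, and let $N$ be its normalizer in $S_n$. Ara\'ujo and Cameron determined when $G$ and $N$ have the same orbits on the partitions of a given type with $n-3$ parts. Their proof combines case analysis with machine computation, and leaves the groups $\pxl(2,q)$, $q\ge169$, undecided. We give a short proof that uses no computer and also shows that these groups provide no further examples. We close with a consequence for transformation semigroups and two problems.
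\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be the symmetric group on $n\ge6$ points. A subgroup $G$ is \emph{$3$-homogeneous} if it is transitive on $3$-sets. A partition of the points into $n-3$ parts has one of the types
\[(4,1^*),\qquad(3,2,1^*),\qquad(2,2,2,1^*),\]
where $1^*$ stands for the parts of size one. Put $N=N_{S_n}(G)$. We say that $G$ is \emph{closed} on an $S_n$-set if $G$ and $N$ have the same orbits on it, and that the pair $(G,\lambda)$ is \emph{closed} if $G$ is closed on the partitions of type $\lambda$.

For an odd square $q$, let $\pxl(2,q)$ be the subgroup of index~$2$ in $\pgaml(2,q)$ generated by $\psl(2,q)$ and $z\mapsto\omega z^p$, where $p$ is the characteristic and $\omega$ is a non-square. Thus $\pxl(2,9)=M_{10}$. Our aim is to prove the following.

\begin{thm}\label{main}
Let $G\le S_n$ be $3$-homogeneous, $n\ge6$, and let $\lambda$ be a type of partition with $n-3$ parts. The pair $(G,\lambda)$ is closed if and only if
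\begin{itemize}
\item $G=N_{S_n}(G)$; or
\item $G=A_n$; or
\item $\lambda=(4,1^*)$ and $G$ is one of $\agl(1,8)$, $\pgl(2,8)$, $\pgl(2,9)$, $M_{10}$, $\psl(2,11)$, $M_{22}$, $\pxl(2,25)$, $\pxl(2,49)$.
\end{itemize}
\end{thm}

Ara\'ujo and Cameron \cite[Theorem 3.2]{AC} obtained this classification with $\pxl(2,q)$, $q\ge169$, as possible exceptions, and asked whether these can be removed \cite[Problem 1]{AC}. (The bound $n\ge6$ is their convention $k\le n/2$ for $k=3$. An expanded version of their paper, written with Bentz, is \cite{ABC}; all our numbering and comparisons refer to \cite{AC}.) For subgroups of $\pgaml(2,q)$ they analyse the three types one at a time, once for groups containing $\pgl(2,q)$ and once for the others, with further divisions according to the characteristic. A computer handles $\agl(1,8)$, $M_{22}$, several small fields, and $\pxl(2,q)$ for $q\le121$.

Most of this work can be avoided by looking at \emph{flags}, that is, pairs $(T,a)$ where $T$ is a $3$-set and $a$ is a point outside it. A comparison of characters shows that closure for either of the two harder types forces closure on flags. On the projective line, flags and $4$-sets are both described by one cross ratio, so a single count in the field deals with both. What remains is $M_{22}$ and the fields of orders $8$ and $9$, where we write down partitions with small stabilizers.

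Several ingredients come from earlier work. From \cite{AC} we take the use of cross ratios, the idea of counting roots of the equations $a^r=s(a)$ below, and the determinant test for double transpositions of a $4$-set. Comparing orbits by means of characters of $S_n$ goes back to Livingstone and Wagner \cite{LW}, and Martin and Sagan \cite{MS} applied Young's rule in this way to ordered partitions. Lemma~\ref{flags} is also a relative of the theorem of Siemons \cite{Si} that the orbits on $k$-sets determine those on smaller sets, for $k\le n/2$. No result of \cite{AC} or \cite{ABC} is assumed.

Section~\ref{groups} recalls the list of $3$-homogeneous groups and proves the reduction to flags. Section~\ref{orbits} proves Theorem~\ref{main}. Section~\ref{semi} concerns semigroups, and Section~\ref{problems} contains the problems.

\section{Group theory}\label{groups}

As in \cite{AC}, the starting point is the following consequence of Kantor's theorem \cite{Ka} and the classification of finite simple groups; see \cite[Sections 7.7 and 9.4]{DM}.

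\begin{thm}\label{list}
The $3$-homogeneous groups of degree $n\ge6$ are the following, all of them $2$-transitive:
\begin{itemize}
\item[(a)] $A_n$ and $S_n$;
\item[(b)] the groups $G$ with $\psl(2,q)\le G\le\pgaml(2,q)$ and $n=q+1$, subject to $G\not\le\psigl(2,q)$ when $q\equiv1\pmod4$;
\item[(c)] $\agl(d,2)$, $2^4{:}A_7$, $\agl(1,8)$, $\agaml(1,8)$ and $\agaml(1,32)$;
\item[(d)] $M_{11}$ (of degree $11$ or $12$), $M_{12}$, $M_{22}$, $M_{22}{:}2$, $M_{23}$ and $M_{24}$.
\end{itemize}
\end{thm}

The normalizer $N$ of a $3$-homogeneous group $G$ is again on this list, and $G$ contains its socle. In (c), the point stabilizer of $N$ is simple unless $N$ is $\agaml(1,8)$ or $\agaml(1,32)$, and in those two cases we can use the fact that $\binom n3$ divides $|G|$. So, if $G\ne N$ and $G\ne A_n$, then
\begin{equation}\label{pairs}
\begin{gathered}
(G,N)=(\agl(1,8),\agaml(1,8))\ \text{ or }\ (M_{22},M_{22}{:}2),\quad\text{or}\\
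\psl(2,q)\le G<N=\pgaml(2,q)\ \text{ with }q\ge7.
\end{gathered}
\end{equation}
In particular $n\ge8$. We write $N_P$ for the stabilizer of $P$ in $N$. The $G$-orbit and the $N$-orbit of $P$ coincide exactly when $N=GN_P$. If $|N:G|$ is prime, this says that $N_P\not\le G$.

Next we recall three facts about the irreducible characters $\chi^\nu$ of the symmetric groups; see \cite[Chapters I and VII]{Mac}.
\begin{itemize}
\item \emph{Young's rule.} Let $\mu$ be a partition of the integer $n$. The permutation character $\pi^\mu$ on the cosets of $S_{\mu_1}\times S_{\mu_2}\times\cdots$ contains $\chi^\nu$ if and only if $\nu$ dominates $\mu$.
\item \emph{Pieri's rule.} The character induced to $S_n$ from the character $\chi^\mu\times1$ of $S_m\times S_{n-m}$ contains $\chi^\nu$ if and only if $\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$.
\item The permutation character of $S_6$ on the $15$ partitions into three pairs is $\theta=\chi^{(6)}+\chi^{(4,2)}+\chi^{(2,2,2)}$.
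\end{itemize}

\begin{lem}\label{flags}
Let $G$ be $2$-transitive of degree $n\ge8$. If $(G,\lambda)$ is closed for $\lambda=(3,2,1^*)$ or for $\lambda=(2,2,2,1^*)$, then $G$ is closed on flags.
\end{lem}

\begin{proof}
For a character $\chi$ of $S_n$, put
\[\delta(\chi)=\langle\chi|_G,1\rangle-\langle\chi|_N,1\rangle.\]
This function is additive and non-negative, so it vanishes on $\chi$ if and only if it vanishes on every irreducible constituent of $\chi$. It vanishes on a permutation character if and only if $G$ is closed on the corresponding set. The character on flags is $\pi^{(n-4,3,1)}$, so we must show that $\delta(\chi^\nu)=0$ whenever $\nu$ dominates $(n-4,3,1)$.

The character on partitions of type $(3,2,1^*)$ is $\pi^{(n-5,3,2)}$. It contains every such $\chi^\nu$, and this settles the first type.

For the second type, note that $\nu$ has at most three parts, with $\nu_1\ge4\ge\nu_2$ and $\nu_3\le1$. If $\nu_2\le1$, then $\chi^\nu$ occurs in the character $\pi^{(n-2,1,1)}$ on ordered pairs, on which $\delta$ vanishes by $2$-transitivity. Otherwise $\nu_1\ge4\ge\nu_2\ge2\ge\nu_3$. By Pieri's rule with $\mu=(4,2)$, the character induced from $\theta\times1$ on $S_6\times S_{n-6}$ then contains $\chi^\nu$. This induced character is the character on partitions of type $(2,2,2,1^*)$.
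\end{proof}

\section{Orbits of normalizers}\label{orbits}

We go through the groups in \eqref{pairs}, identifying partitions of type $(4,1^*)$ with $4$-sets. Since $N$ permutes the $G$-orbits on any $S_n$-set, $G$ is certainly closed when these orbits have distinct lengths.

\subsection*{The two sporadic groups}

\begin{lem}\label{sporadic}
If $G$ is $\agl(1,8)$ or $M_{22}$, then $(G,\lambda)$ is closed precisely for $\lambda=(4,1^*)$.
\end{lem}

\begin{proof}
The group $G=\agl(1,8)$, of order $56$, is transitive on the $14$ affine planes of $\GF(8)$ over $\GF(2)$. The other $56$ sets of size $4$ are fixed by no non-zero translation and no element of order $7$, so they form one orbit. Hence $G$ is closed on $4$-sets. In $N=\agaml(1,8)$ the stabilizer of a $3$-set has order $168/56=3$, and non-identity elements fix at most two points. So some flag has trivial stabilizer, and Lemma~\ref{flags} excludes the other two types.

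For $G=M_{22}$ we use standard facts from \cite[Chapter 6]{DM}. The group is $3$-transitive, with point stabilizer $\psl(3,4)$ acting on the projective plane of order~$4$. So the stabilizer of three points has orbits of lengths $3$ and $16$ on the other points. Thus $G$ has two orbits on ordered $4$-tuples of distinct points, of different lengths. It is therefore closed on these, and hence on $4$-sets.

Now regard $N$ as the stabilizer in $M_{24}$ of a pair $\{\alpha,\beta\}$, and $G$ as the subgroup fixing $\alpha$. Choose an octad $O$ containing $\alpha$ but not $\beta$. Let $P$ be a partition of either remaining type whose non-singleton parts lie in $O\setminus\{\alpha\}$. Five points lie in a unique octad, so $N_P$ fixes $O$, and hence fixes $\alpha$. Thus $N_P\le G$.
\end{proof}

\subsection*{Groups on the projective line}

Let $q=p^d\ge7$ with $p$ prime. Write $\Gamma=\pgaml(2,q)$ and $L=\psl(2,q)$, and let $\varphi$ be the map $z\mapsto z^p$. Put $T=\{\infty,0,1\}$ and $X=\GF(q)\setminus\{0,1\}$. The stabilizer of $T$ in $\Gamma$ is $H=S\times\langle\varphi\rangle$, where
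\[S=\Bigl\{z,\ \frac1z,\ 1-z,\ \frac z{z-1},\ \frac1{1-z},\ \frac{z-1}z\Bigr\}\cong S_3.\]
The involutions of $S$ have fixed points in $X$ only for odd $p$, and these points form the orbit $\{-1,2,1/2\}$. The elements of order $3$ fix only the roots of $z^2-z+1$, which form one orbit if they exist. All other $S$-orbits on $X$ have length $6$. In particular,
\begin{equation}\label{regular}
\text{for $q=8$ or $9$, the group $S$ is regular on $\GF(q)\setminus\GF(p)$.}
\end{equation}

The quotient $\Gamma/L$ is $C_d$ for even $q$, and $C_2\times C_d$ for odd $q$. Hence a $3$-homogeneous maximal subgroup $M$ of $\Gamma$ containing $L$ is normal of prime index $\ell$, and is one of
\begin{itemize}
\item[(I)] $\pgl(2,q)\langle\varphi^\ell\rangle$, where $\ell\mid d$;
\item[(II)] $\pxl(2,q)$, where $q$ is an odd square and $\ell=2$;
\item[(III)] $\psigl(2,q)$, where $q\equiv3\pmod4$ and $\ell=2$.
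\end{itemize}

\begin{prop}\label{count}
Such a group $M$ is closed on flags if and only if $q=8$ or $9$. It is closed on $4$-sets if and only if $q=8$ or $9$, or $M$ is $\psl(2,11)$, $\pxl(2,25)$ or $\pxl(2,49)$.
\end{prop}

\begin{proof}
Every flag is $\Gamma$-equivalent to some $(T,a)$ with $a\in X$, and this flag has stabilizer $H_a$. The $4$-set $T\cup\{a\}$ has stabilizer $V_aH_a$, where
\[V_a=\Bigl\{z,\ \frac az,\ \frac{z-a}{z-1},\ \frac{a(z-1)}{z-a}\Bigr\}\]
is the subgroup of $\pgl(2,q)$ inducing the regular Klein group on it. Define
\[E=\{a\in X:H_a\not\le M\},\qquad A=\{a\in X:V_a\le M\}.\]
Both sets are $H$-invariant, because $M$ is normal in $\Gamma$. Moreover,
\begin{center}
\emph{$M$ is closed on flags if and only if $E=X$,\\ and on $4$-sets if and only if $A\subseteq E$.}
\end{center}

In case (I) we have $A=X$. In the other cases $M\cap\pgl(2,q)=L$. The involutions of $V_a$ have determinants $-a$, $a-1$ and $-a(a-1)$, so $a\in A$ exactly when $-a$ and $a-1$ are squares. Thus $4|A|$ is the number of solutions of $x^2+y^2=-1$ with $xy\ne0$. This equation has $q-1$ or $q+1$ solutions according as $-1$ is a square or not \cite[Lemma 6.24]{LN}. Discarding those with $xy=0$ gives
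\[|A|=\frac{q-5}4\ \text{ in case (II)},\qquad|A|=\frac{q+1}4\ \text{ in case (III)}.\]

\smallskip\noindent\emph{Case} (III). Here $d$ is odd, so $M\cap H$ is the subgroup of odd order $3d$, and all involutions of $H$ lie in $S$. Hence $E$ is the $S$-orbit $\{-1,2,1/2\}$, of length $1$ or $3$, and $E\ne X$. Since $A$ is non-empty and $S$-invariant, $A\subseteq E$ forces $A=E$, and so $q=11$. Conversely, if $q=11$ then $|A|=3$ and $-1\in A$ (as $-2=3^2$), so $A=E$.

\smallskip\noindent\emph{Cases} (I) \emph{and} (II): \emph{necessity.} In both cases $S\le M$ and $M\cap H=S\times\langle\varphi^\ell\rangle$. Let $e$ be the largest divisor of $d$ prime to $\ell$, and put $r=p^e$. Then $q=r^{\ell^k}$ for some $k\ge1$, and $r$ is not a square if $\ell=2$.

If $a\in E$, then $H_a$ contains an $\ell$-element outside $M$. Its component in $\langle\varphi\rangle$ generates the Sylow subgroup $\langle\varphi^e\rangle$, and after taking a power we may assume that this component is $\varphi^e$. Therefore
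\begin{equation}\label{frob}
a^r=s(a)\quad\text{for some $s\in S$ with $s^\ell=1$.}
\end{equation}
For $s=1$ there are $r-2$ solutions in $X$. For $s$ of order $3$ there are at most $r+1$. For $s(z)=1/z$ the equation reads $a^{r+1}=1$, and there are at most $r$, since $1\notin X$. The three involutions are conjugate in $S$, so they give equally many solutions in any $S$-invariant set. Hence
\[|E|\le3r\ \text{ if $\ell$ is odd},\qquad|E|\le4r-2\ \text{ if $\ell=2$}.\]

Suppose that $E=X$. If $\ell$ is odd, then $r^3\le q\le3r+2$, so $q=8$. If $\ell=2$, then $r^2\le q\le4r$, so $r\le3$; as $q\ge7$, this gives $q=9$. This deals with flags in both cases, and with $4$-sets in case (I).

Suppose that $A\subseteq E$ in case (II). Then $q\le16r-3<r^4$, so $q=r^2$. If $a\in A$ and $a^r=1/a$, then $(a-1)^{r-1}=-1/a$. Since $a-1$ is a square,
\[1=(a-1)^{(r^2-1)/2}=(-1/a)^{(r+1)/2}.\]
This equation has at most $(r+1)/2$ roots, and one of them, $-1$, lies in $\GF(r)$. So each involution contributes at most $(r-1)/2$ solutions of \eqref{frob} in $A\setminus\GF(r)$, and
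\[\frac{r^2-5}4\le r-2+\frac{3(r-1)}2,\qquad\text{that is,}\qquad(r-1)(r-9)\le0.\]
As $r$ is odd and not a square, $q$ is $9$, $25$ or $49$.

\smallskip\noindent\emph{Cases} (I) \emph{and} (II): \emph{sufficiency.} If $a^p$ lies in the $S$-orbit of $a$, then $H_a$ meets the coset $S\varphi$, and so $a\in E$. Thus an $H$-invariant subset of $X$ lies in $E$ whenever its part outside $\GF(p)$ is empty or a single $S$-orbit. By \eqref{regular}, this gives $E=X$ for $q=8$ and $9$. In case (II) with $q=p^2$, all elements of $\GF(p)$ are squares, so
\[|A\setminus\GF(p)|=\frac{p^2-5}4-(p-2).\]
This number is $2$ for $p=5$ and $6$ for $p=7$. Outside $\GF(p)$ all $S$-orbits have length $6$, except for at most one of length $2$. So $A\setminus\GF(p)$ is a single orbit, and $A\subseteq E$.
\end{proof}

The two fields that survive the test on flags are excluded together.

\begin{lem}\label{small}
If $q=8$ or $9$, there are partitions of types $(2,2,2,1^*)$ and $(3,2,1^*)$ whose stabilizers in $\Gamma$ lie in $L$.
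\end{lem}

\begin{proof}
Note that $S\le L$, since $-1$ is a square. By \eqref{regular}, $S$ is regular on the $6$-set $Y=\GF(q)\setminus\GF(p)$. Choose $y\in Y$ and an involution $s\in S$ with $s(y)\ne y^p$, and put $U=\{y,s(y)\}$. The $S$-images of $U$ are three disjoint pairs. Let $P$ be the partition with these as its non-singleton parts, and let $\tau$ be the involution of $Y$ with these as its cycles.

The group $K=\langle\tau,\varphi|_Y\rangle$ commutes with $S$, so its orbits on $Y$ have a common length. This length divides $6$ and is even. It exceeds $2$, because $y$, $s(y)$ and $y^p$ are distinct. Hence $K$ is transitive.

An element of $\Gamma_P$ preserves the subline $\GF(p)\cup\{\infty\}$, so it lies in $\pgl(2,p)\times\langle\varphi\rangle$. It therefore commutes on $Y$ with $\varphi$ as well as with $\tau$, and so it fixes all points of $Y$ or none. But a non-identity element of $\Gamma$ fixes at most $p+1\le4$ points: if it fixes three, it is conjugate to a generator of $\langle\varphi\rangle$. Hence $|\Gamma_P|\le6$, and so $\Gamma_P=S$.

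Finally, let $Q$ have non-singleton parts $T$ and $U$. Then $\Gamma_Q\le H$, so $\Gamma_Q$ normalizes $S$ and permutes the $S$-images of $U$. Thus $\Gamma_Q\le\Gamma_P=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G=N$ there is nothing to prove. The group $A_n$ is closed because each of our partitions is fixed by a transposition. By \eqref{pairs} and Lemma~\ref{sporadic}, we may assume that $L\le G<N=\Gamma$ with $q\ge7$. Choose a maximal subgroup $M$ of $\Gamma$ containing $G$. Wherever $G$ is closed, so is $M$.

If $(G,\lambda)$ is closed and $\lambda\ne(4,1^*)$, then Lemma~\ref{flags} and Proposition~\ref{count} give $q=8$ or $9$. This contradicts Lemma~\ref{small}.

If $(G,(4,1^*))$ is closed, then Proposition~\ref{count} shows that $M$ is one of
\[\pgl(2,8),\ \psl(2,11),\ \pgl(2,9),\ M_{10},\ \pxl(2,25),\ \pxl(2,49).\]
The first two equal $L$. The others contain $L$ with index $2$, and for them $L$ is not $3$-homogeneous. So $G=M$. Conversely, the same proposition shows that these six groups are closed on $4$-sets.
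\end{proof}

\section{An application to semigroups}\label{semi}

Closed pairs were introduced in \cite{AC} to study the semigroup $\langle G,t\rangle$ generated by $G$ and a singular map $t$. Theorem~\ref{main} removes the undecided family from the resulting necessary condition.

\begin{cor}
Let $G$ and $\lambda$ be as in Theorem~\ref{main}. If $N$ normalizes $\langle G,t\rangle$ for every map $t$ of kernel type $\lambda$, then $(G,\lambda)$ is listed in that theorem.
\end{cor}

\begin{proof}
An element of $\langle G,t\rangle$ of the same rank as $t$ has its kernel in the $G$-orbit of $\ker t$. Apply this to the $N$-conjugates of $t$.
\end{proof}

The converse is false, so the list in \cite[Theorem 5.1(3)]{AC} should not be read as a sufficient condition for every $t$.

\begin{example}
Let $G=\agl(1,8)$, let $B$ be the plane of elements of trace zero, and let $C$ be its complement. Let $t$ send $B$ to $0$ and act on $C$ as a transposition. Consider a word in $G$ and $t$ with the same kernel and image as $t$. Two planes sharing three points are equal, so every factor from $G$ preserves $C$, and is therefore a translation by an element of $B$. The word thus acts on $C$ inside a dihedral group of order $8$, whose two transpositions are disjoint. The conjugate of $t$ by $z\mapsto z^2$ has the same kernel and image as $t$, but its transposition shares exactly one point with that of $t$. So it does not lie in $\langle G,t\rangle$.
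\end{example}

\section{Problems}\label{problems}

The example above suggests the first problem.

\begin{problem}
For each closed pair $(G,\lambda)$, find the maps $t$ of kernel type $\lambda$ for which $N$ normalizes $\langle G,t\rangle$.
\end{problem}

The analogue of Theorem~\ref{main} for $2$-homogeneous groups is \cite[Problem 2]{AC}. A reduction like Lemma~\ref{flags} would be a natural first step.

\begin{problem}
For which types $\lambda$ and $\mu$ of partitions of $n$ points does closure of $(G,\lambda)$ imply closure of $(G,\mu)$ for every $2$-homogeneous group $G$ of degree $n$?
\end{problem}

\end{document}
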